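# The fractional Hessian Sobolev inequality: superpositions of extremals and the sharp range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari, Franchi and Verbitsky bounded $\int|(-\Delta)^{k/(k+1)}u|^{k+1}$ by the $k$-Hessian energy of a $k$-convex function $u$, under a nonlinear iterated superharmonicity condition. Ferrari and Verbitsky verified this condition for the extremal of the Hessian Sobolev inequality. We prove that it holds for every positive superposition of translates and dilates of the extremal. We then show that the inequality holds for $k$-convex Riesz potentials of order $\gamma$ if and only if $\gamma>k$. In particular, it fails for general $k$-convex functions when $k\ge2$. For these we determine all the fractional Sobolev norms that the energy does control, and we prove an endpoint estimate. The main tool is a two-sided Calderón–Zygmund estimate for the $k$-Hessian that goes beyond first derivatives.

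## 1. Introduction

Let $F_k[u]$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. A $C^2$ function is *$k$-convex* if $F_1[u],\dots,F_k[u]\ge0$, that is, if $D^2u$ lies in the closed Gårding cone $\overline\Gamma_k$. For nonsmooth $k$-convex functions, $F_k[u]$ is the Hessian measure of Trudinger and Wang [TW]. Throughout, $2\le k<n/2$ and
$$
\alpha=\frac{2k}{k+1},\qquad E(u)=\int_{\mathbb R^n}(-u)\,dF_k[u],\qquad f_\beta(x)=-(1+|x|^2)^{-\beta/2}.
$$
We write $I_a=(-\Delta)^{-a/2}$ for the Riesz potential. All measures are nonnegative Radon measures.

### Previous results

Wang [W] proved that $\|u\|_{n(k+1)/(n-2k)}\le CE(u)^{1/(k+1)}$ for $k$-convex $u\in C^2$ vanishing at infinity, with extremal $f_{n/k-2}$. Ferrari, Franchi and Verbitsky [FFV, Theorem 2.1] proved the stronger inequality
$$
\int_{\mathbb R^n}|(-\Delta)^{\alpha/2}u|^{k+1}\,dx\le C\,E(u) \tag{1.1}
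$$
under the additional hypothesis
$$
-(-\Delta)^{\alpha/2}u\ge0,\qquad (-\Delta)^{\alpha/2}\big[-(-\Delta)^{\alpha/2}u\big]^k\ge0 . \tag{1.2}
$$
They proved the reverse of (1.1) without this hypothesis. The main result of Ferrari and Verbitsky [FV, Theorem 1.4] is that $f_{n/k-2}$ satisfies (1.2). Their proof uses radial symmetry and the logarithmic convexity of a ratio of hypergeometric functions.

Verbitsky [V] later extended Wang's inequality to trace inequalities. Pointwise Wolff potential estimates are known for $u$ (Labutin [La], Phuc–Verbitsky [PV]) and, since 2026, for $Du$ (He [He], Liu–Ma–Zang [LMZ]). These reach derivatives of order at most one, whereas $\alpha>1$. The higher regularity in [He] concerns $k=2$ and densities bounded between positive constants. To our knowledge, it had not been decided whether (1.2) can be dropped.

### New results

The first theorem extends [FV, Theorem 1.4] from the extremal to the whole convex cone generated by its translates and dilates, and to a sharp range of parameters.

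**Theorem 1.** *Let $s,\tau\in(0,2)$, $q\ge1$ and $0<\beta<n-s$. The following are equivalent.*

*(a) $q(\beta+s)\le n-\tau$.*

*(b) For every measure $\omega$ with $u=-|x|^{-\beta}*\omega\not\equiv-\infty$, the nonnegative function $\phi=-(-\Delta)^{s/2}u$ satisfies $\int\phi^q(1+|x|)^{-n-\tau}dx<\infty$ and $(-\Delta)^{\tau/2}(\phi^q)\ge0$ in distributions.*

*(c) The conclusion of (b) holds for $u=f_\beta$.*

*In particular, let $0<\beta\le n/k-2$ and let $\rho$ be a measure on $\mathbb R^n\times(0,\infty)$. If*
$$
u(x)=\int f_\beta\Big(\frac{x-y}{t}\Big)\,d\rho(y,t)
$$
*is not identically $-\infty$, then it is $k$-convex and satisfies (1.2).*

Next we replace (1.2) by a linear condition. For $2\le\gamma<n$ put
$$
\mathcal K_\gamma=\{u\not\equiv-\infty:\ u\text{ is $k$-convex and }u=-I_\gamma\omega\text{ for some measure }\omega\}.
$$
These cones decrease as $\gamma$ increases. By the Riesz representation theorem, $\mathcal K_2$ consists of **all** $k$-convex functions with $\sup u=0$, so it includes all those vanishing at infinity. The superpositions in Theorem 1 lie in $\mathcal K_{n+2-n/k}$, and $n+2-n/k>2k$.

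**Theorem 2.** *(a) Inequality (1.1) holds on $\mathcal K_\gamma$, with a constant independent of $u$, if and only if $\gamma>k$.*

*(b) Let $\gamma\in\{2,\dots,k\}$, $0<s<2$ and $1<p<\infty$. The inequality*
$$
\|(-\Delta)^{s/2}u\|_p\le C\,E(u)^{1/(k+1)}\qquad(u\in\mathcal K_\gamma) \tag{1.3}
$$
*holds if and only if*
$$
s=\frac np-\frac{n-2k}{k+1}\qquad\text{and}\qquad s<1+\frac{\gamma-1}{p}. \tag{1.4}
$$
*In both parts, the counterexamples are smooth and vanish at infinity.*

Thus (1.1) is false for general $k$-convex functions. On the scaling line, (1.3) holds without any extra hypothesis exactly when
$$
p>p_*:=\frac{(n-1)(k+1)}{n+1-k}.
$$
Each of these inequalities implies Wang's, up to the constant.

The positive parts of Theorem 2 follow from a norm equivalence. Put
$$
X_{s,p}(u)=\|(-\Delta)^{s/2}u\|_p,\qquad Y_{s,p}(u)=\big\|I_{k(2-s)}F_k[u]\big\|_{p/k}^{1/k}.
$$

**Theorem 3.** *Let $2\le\gamma<n$, $k<p<\infty$ and $0<s<\min\{2,\,1+(\gamma-1)/p\}$. Then*
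$$
C^{-1}Y_{s,p}(u)\le X_{s,p}(u)\le C\,Y_{s,p}(u)\qquad(u\in\mathcal K_\gamma).
$$
*For $\gamma=2$ the range is sharp: the upper bound fails whenever $1+1/p\le s<2$ and $s>2-n/k+n/p$.*

The last restriction only excludes a vacuous case. If $s\le2-n/k+n/p$, then $I_{k(2-s)}\mu\notin L^{p/k}$ for every measure $\mu\ne0$.

At the excluded order $s=1+1/p$ there is a substitute.

**Theorem 4.** *Let $k<p<\infty$ and $u\in\mathcal K_2$. The total variation of $|Du|^{p-1}Du$ is at most $C\,Y_{1+1/p,p}(u)^p$, and*
$$
\|Du(\cdot+h)-Du\|_p\le C|h|^{1/p}\,Y_{1+1/p,p}(u)\qquad(h\in\mathbb R^n).
$$
*In particular, $\|Du(\cdot+h)-Du\|_{p_*}\le C|h|^{1/p_*}E(u)^{1/(k+1)}$.*

In view of the potential estimates cited above, we claim novelty in Theorems 2(b) and 3 only for $s>1$. We do not determine best constants.

## 2. Tools

Constants depend only on $n$, $k$ and the exponents, unless indicated otherwise. We write $\langle g\rangle_B$ for the mean of $g$ over $B$, and set
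$$
M_a\mu(x)=\sup_{r>0}r^{a-n}\mu(B(x,r)),\qquad
W_a\mu(x)=\int_0^\infty\big(t^{ak-n}\mu(B(x,t))\big)^{1/k}\frac{dt}t .
$$
We use the following known results.

**(F1)** [TW] The $k$-convex functions form a convex cone in $W^{1,1}_{\rm loc}$. It is stable under adding affine functions, under mollification, and under decreasing limits not identically $-\infty$. The measure $F_k[u]$ is weakly continuous under $L^1_{\rm loc}$ convergence. Moreover,
$$
F_k[u+v]\ge F_k[u]+F_k[v],\qquad F_k[u](B_r)\le Cr^{n-2k}\langle|u|\rangle_{B_{2r}}^k .
$$

**(F2)** On $B_1$, the Dirichlet problem for $F_k$ with smooth boundary values and smooth positive right side has a $k$-convex solution in $C^\infty(\overline B_1)$ [CNS]. Let $v,w\in C^\infty(\overline B_1)$ be $k$-convex.

- If $F_k[v]$ is constant, then $\sup_{B_{1/4}}|Dv|\le C\int_{B_1}|v|$, with $C$ independent of that constant ([Tr, Theorem 3.1], [TW, Corollary 3.4]).
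- If $w=0$ on $\partial B_1$, then $\int_{B_1}|w|\le C(\int_{B_1}F_k[w])^{1/k}$ [La, (2.22)].

**(F3)** [La, PV] If $u\in\mathcal K_2$ and $\mu=F_k[u]$, then $C^{-1}W_2\mu\le-u\le CW_2\mu$.

**(F4)** [AH, §§3.6, 4.5] For $0<a<n$ and $1<p<\infty$, $\|I_a\mu\|_p\approx\|M_a\mu\|_p$ (Muckenhoupt–Wheeden). Also, $\int(I_\alpha\mu)^{(k+1)/k}dx\approx\int W_2\mu\,d\mu$ (Wolff).

**(F5)** If $u\in\mathcal K_2$ and $\mu=F_k[u]$, then $|Du|\le CW_1\mu$ almost everywhere.

Indeed, [LMZ, Theorem 1.2] (see also [He, Theorem 1.1]) gives
$$
|Du(x)|\le CR^{-1}\langle|u|\rangle_{B(x,R)}+CW_1\mu(x).
$$
The mean is nonincreasing in $R$, because $u\le0$ is subharmonic, so we may let $R\to\infty$. Fact (F5) is used only for Theorem 4.

We also need three identities and estimates for Riesz potentials. If $u=-I_\gamma\omega\not\equiv-\infty$ and $0<s<\min\{2,\gamma\}$, then Fubini's theorem and the composition rule give
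$$
(-\Delta)^{s/2}u=-I_{\gamma-s}\omega . \tag{2.1}
$$
For $0<\beta<n$, the Euler–Lagrange equation of the sharp Hardy–Littlewood–Sobolev inequality [Li] reads
$$
-f_\beta=c\,I_{n-\beta}\big[(1+|x|^2)^{-(2n-\beta)/2}\big],\qquad c>0. \tag{2.2}
$$
Since $2n-\beta>n$, these two formulas imply
$$
-(-\Delta)^{s/2}f_\beta\approx(1+|x|^2)^{-(\beta+s)/2}\qquad(0<s<2,\ \beta+s<n). \tag{2.3}
$$

Next, for $a\in\{1,2\}$,
$$
\langle W_a\mu\rangle_{B(y,r)}\le C\int_r^\infty\big(t^{ak-n}\mu(B(y,t))\big)^{1/k}\frac{dt}t\le CW_a\mu(y). \tag{2.4}
$$
To see this, split the integral defining $W_a\mu(x)$ at $t=r$. For $t\ge r$, use $B(x,t)\subset B(y,2t)$. For $t<r$, Jensen's inequality and Fubini's theorem bound the mean of $\mu(B(x,t))^{1/k}$ by $((t/r)^n\mu(B(y,2r)))^{1/k}$. This part therefore contributes at most $C(r^{ak-n}\mu(B(y,2r)))^{1/k}$.

Finally,
$$
D^2f_\beta=\beta(1+|x|^2)^{-\beta/2-1}\Big(I-(\beta+2)\frac{x\otimes x}{1+|x|^2}\Big).
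$$
For a unit vector $e$, the $j$-th symmetric function of $I-c\,e\otimes e$ is $\binom{n-1}{j-1}(n/j-c)$. Hence this matrix is in $\overline\Gamma_k$ when $c\le n/k$. It follows that
$$
D^2f_\beta-\beta\Big(1-\frac{k(\beta+2)}n\Big)(1+|x|^2)^{-\beta/2-1}I\in\overline\Gamma_k. \tag{2.5}
$$
In particular, $f_\beta$ is $k$-convex for $0<\beta\le n/k-2$.

## 3. Proof of Theorem 1

The result is a nonlocal relative of the superposition principles of Crandall–Zhang [CZ] for the $p$-Laplacian and of Tyson [Ty] for the stationary porous medium equation.

**(a) implies (b).** The operator $P_t=e^{-t(-\Delta)^{\tau/2}}$ is convolution with a probability density $\pi_t$. We use the standard facts
$$
\pi_t(x)\approx\min\{t^{-n/\tau},\,t|x|^{-n-\tau}\},\qquad \int_0^\infty\pi_t(x)\,dt=c|x|^{\tau-n}.
$$
The semigroup property gives $P_t|x|^{\tau-n}\le|x|^{\tau-n}$. By Jensen's inequality,
$$
P_t|x|^{-b}\le|x|^{-b}\qquad(0<b\le n-\tau).
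$$
By (2.1), $\phi=c|x|^{-\beta-s}*\omega$. Minkowski's integral inequality and (a) now give
$$
\big(P_t(\phi^q)(x)\big)^{1/q}\le c\int\Big(P_t\big(|\cdot-y|^{-q(\beta+s)}\big)(x)\Big)^{1/q}d\omega(y)\le\phi(x).
$$
Taking $t=1$ and a point where $\phi$ is finite yields $\int\phi^q(1+|x|)^{-n-\tau}dx<\infty$.

Let $0\le\zeta\in C_c^\infty$. As $t\to0$, the quotients $(\zeta-P_t\zeta)/t$ converge to $(-\Delta)^{\tau/2}\zeta$ and are bounded by $C_\zeta(1+|x|)^{-n-\tau}$. Dominated convergence gives
$$
\int\phi^q(-\Delta)^{\tau/2}\zeta=\lim_{t\to0}\frac1t\int\big(\phi^q-P_t(\phi^q)\big)\zeta\ge0 .
$$

**(b) implies (c)** by (2.2).

**(c) implies (a).** Let $u=f_\beta$ and $g=\phi^q$. By (2.3), the smooth function $g$ is positive and tends to zero at infinity. If (a) fails, then $g\le C|x|^{-b}$ for some $b\in(n-\tau,n)$. Test with $\zeta(x/R)$, where $\zeta\ge0$ equals $1$ on $B_1$:
$$
\int_{B_R}(-\Delta)^{\tau/2}g\le CR^{-\tau}\int|x|^{-b}(1+|x|/R)^{-n-\tau}dx=CR^{n-\tau-b}\to0 .
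$$
So the nonnegative function $(-\Delta)^{\tau/2}g$ vanishes identically. But it is strictly positive at a maximum point of $g$, a contradiction.

For the last assertion, take $s=\tau=\alpha$ and $q=k$. Then (a) reads $\beta\le n/k-2$. By (2.2) and Tonelli's theorem, the superposition has the form required in (b). It is $k$-convex by (2.5) and (F1). ∎

## 4. Decay of the oscillation

For a locally integrable $u$ and a measure $\mu$, define
$$
O_u(x,r)=\min_{L\text{ affine}}\langle|u-L|\rangle_{B(x,r)},\qquad
\delta(x,r)=\big(r^{2k-n}\mu(B(x,r))\big)^{1/k}.
$$
When $u$ is $k$-convex, we take $\mu=F_k[u]$. We usually write $O$ for $O_u$.

We use comparison and iteration in the style of Campanato, as Mingione [Mi] did for quasilinear equations with measure data. The homogeneous equation here has only Lipschitz regularity, as $u=|x_1|$ shows. We get beyond order one by interpolating the Lipschitz bound with an $L^1$ bound coming from the positivity of $\omega$.

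**Lemma 5.** *If $u$ is $k$-convex on $\mathbb R^n$ and $0<t\le r$, then*
$$
O(x,t)\le C\frac tr\,O(x,r)+C\Big(\frac rt\Big)^n\delta(x,r).
$$

*Proof.* By translation and scaling, take $x=0$ and $r=2$. The assertion is trivial for $t>1/4$, so let $t\le1/4$. After subtracting an affine function, it suffices to prove
$$
O(0,t)\le Ct\int_{B_1}|u|+Ct^{-n}\mu(\overline B_1)^{1/k}. \tag{4.1}
$$
By mollification and weak continuity, we may assume that $u$ is smooth.

We use a standard comparison (cf. [La, He]). For $\varepsilon>0$, use (F2) to solve
$$
F_k[v]=\varepsilon,\quad v|_{\partial B_1}=u;\qquad\qquad F_k[w]=F_k[u]+2\varepsilon,\quad w|_{\partial B_1}=0 .
$$
Then $F_k[v+w]>F_k[u]$ and $F_k[u+w]>F_k[v]$. The comparison principle gives $v+w\le u$ and $u+w\le v$, so $|u-v|\le|w|$. By (F2),
$$
O(0,t)\le\langle|u-v(0)|\rangle_{B_t}\le Ct\int_{B_1}(|u|+|w|)+Ct^{-n}\int_{B_1}|w|,
$$
and $\int_{B_1}|w|\le C(\mu(B_1)+\varepsilon)^{1/k}$. Letting $\varepsilon\to0$ proves (4.1). ∎

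The next lemma is linear and does not require $k$-convexity.

**Lemma 6.** *Let $2\le\gamma<n$ and $u=-I_\gamma\omega\not\equiv-\infty$. Put $\nu=\Delta u$ and $A(x,r)=r^{\gamma-n}\omega(B(x,r))$. Then*
$$
A(x,r)\le Cr^{2-n}\nu(B(x,r))\le C\,O(x,2r), \tag{4.2}
$$
$$
O(x,t)\le C\int_t^\infty\Big(\frac t\rho\Big)^2A(x,\rho)\,\frac{d\rho}\rho . \tag{4.3}
$$

*Proof.* If $\gamma=2$, then $\nu=\omega$. If $\gamma>2$, then $\nu$ has density $I_{\gamma-2}\omega$, which is at least $cr^{\gamma-2-n}\omega(B(x,r))$ on $B(x,r)$. This proves the first inequality in (4.2). For the second, test $\Delta(u-L)=\nu\ge0$ with a cutoff function.

For (4.3), split $\omega$ into its parts inside and outside $B(x,2t)$. The potential of the inner part has mean at most $CA(x,2t)$ over $B(x,t)$. On $B(x,t)$, the Hessian of the potential of the outer part is bounded by
$$
C\int_{|y-x|\ge2t}|y-x|^{\gamma-2-n}d\omega(y)\le C\int_{2t}^\infty\rho^{-2}A(x,\rho)\,\frac{d\rho}\rho .
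$$
Now use Taylor's formula and $A(x,2t)\le C\int_{2t}^{4t}A(x,\rho)\,d\rho/\rho$. ∎

**Proposition 7.** *Let $u\in\mathcal K_\gamma$, $1<p<\infty$ and $0<\kappa<\min\{2,1+(\gamma-1)/p\}$. For all $z\in\mathbb R^n$, $r>0$ and $0<\theta<1$,*
$$
\big\langle O(\cdot,\theta r)^p\big\rangle_{B(z,r)}^{1/p}\le C\theta^\kappa\big(O(z,8r)+\theta^{-n-1}\delta(z,8r)\big),
$$
*where $C$ is independent of $\theta$.*

*Proof.* Take $z=0$ and $r=1$, and put $N=O(0,8)+\theta^{-n-1}\delta(0,8)$. Let
$$
\omega_1=\omega|_{B_4},\qquad u_1=-I_\gamma\omega_1,\qquad u_2=-I_\gamma(\omega-\omega_1).
$$
By (4.2), $\omega(B_4)+\nu(B_4)\le CN$.

*The outer part.* We claim that $|D^2u_2|\le CN$ on $B_2$. If $\gamma>2$, then on $B_2$
$$
|D^2u_2|\le C\int_{|y|\ge4}|y|^{\gamma-2-n}d\omega(y)\le C\nu(B_1)\le CN.
$$
If $\gamma=2$, then $u_2$ is harmonic in $B_4$ and $O_{u_2}(0,4)\le O(0,4)+C\omega(B_4)\le CN$. The claim then follows from interior estimates for harmonic functions. In both cases,
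$$
O_{u_2}(x,\theta)\le C\theta^2N\qquad(x\in B_1).
$$

*The inner part.* Let $A_1(x,\rho)=\rho^{\gamma-n}\omega_1(B(x,\rho))$. For $x\in B_1$ and $\theta\le\rho\le1$, (4.2) and Lemma 5, both applied to $u$, give
$$
A_1(x,\rho)\le C\,O(x,2\rho)\le C\rho\,O(x,2)+C\rho^{-n}\delta(x,2)\le C\rho N.
$$
On the other hand, Fubini's theorem gives
$$
\int_{\mathbb R^n}A_1(x,\rho)\,dx=c\rho^\gamma\omega(B_4)\le C\rho^\gamma N.
$$
Interpolating these two bounds, we obtain
$$
\|A_1(\cdot,\rho)\|_{L^p(B_1)}\le C\rho^{1+(\gamma-1)/p}N\le C\rho^\kappa N.
$$
The bound $C\rho^\kappa N$ also holds for $\rho\ge1$, since then $A_1\le CN$. By (4.3) for $u_1$ and Minkowski's inequality,
$$
\|O_{u_1}(\cdot,\theta)\|_{L^p(B_1)}\le CN\int_\theta^\infty(\theta/\rho)^2\rho^\kappa\,\frac{d\rho}\rho\le C\theta^\kappa N.
$$
Since $O_u\le O_{u_1}+O_{u_2}$, the proof is complete. ∎

## 5. The inequalities in Theorems 2 and 3

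Let $u\in\mathcal K_\gamma$, $\mu=F_k[u]$ and $\nu=\Delta u$. Write $X=X_{s,p}(u)$ and $Y=Y_{s,p}(u)$. Since $u=-I_2\nu$, (2.1) and (F4) give
$$
X\approx\|M_{2-s}\nu\|_p,\qquad Y\approx\Big\|\sup_{r>0}r^{-s}\delta(\cdot,r)\Big\|_p . \tag{5.1}
$$

### The bound $Y\le CX$

Apply (F1) to $u-L$, and then (4.3) with $\gamma=2$ and $\omega=\nu$. Since $s<2$, this gives
$$
\delta(x,r)\le C\,O(x,2r)\le Cr^sM_{2-s}\nu(x).
$$
Now use (5.1).

### The bound $X\le CY$

Assume $Y<\infty$. Fix $\kappa$ with $s<\kappa<\min\{2,1+(\gamma-1)/p\}$. For $\Lambda>8$, $R>0$ and $j\in\mathbb Z$, put
$$
r_j=\Lambda^j,\qquad a_j=r_j^{-s}\|O(\cdot,r_j)\|_{L^p(B_{R+r_j})},\qquad b_j=r_j^{-s}\|\delta(\cdot,r_j)\|_{L^p(\mathbb R^n)} .
$$
Apply Proposition 7 with $r=r_{j+1}/8$ and $\theta=8/\Lambda$, and take the $L^p$ norm over $z\in B_{R+r_{j+1}}$. This ball contains $B(x,r)$ for every $x\in B_{R+r_j}$. Hence Fubini's theorem gives
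$$
a_j\le C_0\Lambda^{s-\kappa}a_{j+1}+C_\Lambda b_{j+1}, \tag{5.2}
$$
with $C_0$ independent of $\Lambda$. Fix $\Lambda$ so large that $C_0\Lambda^{s-\kappa}\le1/2$.

We check that $a_j$ stays bounded as $j\to+\infty$. For $r_j\ge R$,
$$
a_j\le Cr_j^{n/p-s}\langle|u|\rangle_{B_{3r_j}}.
$$
If $s\ge n/p$, this is bounded because the means of $|u|$ are nonincreasing. Suppose $s<n/p$. For $x\in B_t$ we have $\delta(0,t)^k\le Ct^{ks}I_{k(2-s)}\mu(x)$, and therefore $\delta(0,t)\le Ct^{s-n/p}Y$. By (F3) and (2.4),
$$
\langle|u|\rangle_{B_r}\le C\int_r^\infty\delta(0,t)\,\frac{dt}t\le Cr^{s-n/p}Y.
$$
So $a_j$ is again bounded.

We may therefore iterate (5.2) to obtain $a_j\le C\sum_{i\ge1}2^{-i}b_{j+i}$. Young's inequality and $p/k>1$ give
$$
\sum_ja_j^p\le C\sum_jb_j^p\le C\int\Big(\sum_jr_j^{k(2-s)-n}\mu(B(x,r_j))\Big)^{p/k}dx\le CY^p .
$$
The constants do not depend on $R$, so we let $R\to\infty$. By (4.2),
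$$
M_{2-s}\nu(x)\le C\sup_jr_j^{-s}O(x,r_j).
$$
Consequently,
$$
X^p\le C\sum_jr_j^{-sp}\|O(\cdot,r_j)\|_p^p\le CY^p .
$$
This proves the equivalence in Theorem 3.

### Sufficiency in Theorem 2

Since $k(2-\alpha)=\alpha$, (F3) and Wolff's inequality give
$$
Y_{\alpha,k+1}(u)^{k+1}\approx E(u).
$$
The condition $\alpha<1+(\gamma-1)/(k+1)$ is exactly $\gamma>k$. So Theorem 3 gives (1.1) on $\mathcal K_\gamma$ for $\gamma>k$.

Now suppose that $p\ge k+1$ and $s=n/p-(n-2k)/(k+1)>0$. Then
$$
k(2-s)-\alpha=n\Big(\frac k{k+1}-\frac kp\Big).
$$
The Hardy–Littlewood–Sobolev inequality, which is not needed when $p=k+1$, yields
$$
Y_{s,p}(u)\le C\,Y_{\alpha,k+1}(u)\le C\,E(u)^{1/(k+1)}. \tag{5.3}
$$
For $\gamma\le k$, conditions (1.4) imply
$$
p>\frac{(n+1-\gamma)(k+1)}{n+1-k}\ge k+1.
$$
Thus Theorem 3 and (5.3) prove (1.3).

## 6. Sharpness

The model singularity is $|x'|$ with $x'\in\mathbb R^{\gamma-1}$, which has zero $k$-Hessian measure when $\gamma\le k$. It is familiar from singular solutions of Monge–Ampère and Hessian equations (see [He, §1]). We build smooth approximations of it inside $\mathcal K_\gamma$ with bounded energy.

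### Construction

Fix an integer $\gamma\in\{2,\dots,k\}$ and let $m=n+1-\gamma$. Write $x=(x',z)\in\mathbb R^{\gamma-1}\times\mathbb R^m$. Choose $0\le\eta\in C_c^\infty(\mathbb R^m)$, supported in $|y|<2$ and equal to $1$ on $|y|\le1$. For $t>0$ set
$$
H(z,t)=\int_{\mathbb R^m}\eta(y)\,(t^2+|z-y|^2)^{-(n-\gamma)/2}\,dy .
$$
Since $n-\gamma=m-1$, the Fourier transform of $H$ in $z$ is $c|\xi|^{-1}e^{-t|\xi|}\hat\eta(\xi)$. Hence $H$ and each of its derivatives are bounded on $\{t>0\}$. Also $\partial_tH\le0$.

Fix $\beta$ with
$$
\frac{n-2k}{k+1}<\beta<\frac{n-2k}k. \tag{6.1}
$$
For $0<\varepsilon<1/4$ and a large constant $K$, define
$$
t_\varepsilon=(\varepsilon^2+|x'|^2)^{1/2},\qquad v_\varepsilon(x)=-H(z,t_\varepsilon),\qquad u_\varepsilon=v_\varepsilon+Kf_\beta .
$$
These functions $u_\varepsilon$ are smooth and vanish at infinity. All constants below are independent of $\varepsilon$.

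**Membership in $\mathcal K_\gamma$.** The function $t_\varepsilon$ is convex and $1$-Lipschitz. By the chain rule,
$$
D^2v_\varepsilon=Z_\varepsilon+|\partial_tH|\,D^2t_\varepsilon,\qquad|Z_\varepsilon|\le C. \tag{6.2}
$$
For $|x|\ge4$ we have $|v_\varepsilon|+|x|^2|D^2v_\varepsilon|\le C|x|^{\gamma-n}$. Since $\beta<n-\gamma$, it follows that
$$
D^2v_\varepsilon\ge-C(1+|x|^2)^{-\beta/2-1}I\quad\text{on }\mathbb R^n.
$$
By (2.5) and (6.1), $u_\varepsilon$ is $k$-convex if $K$ is large enough, independently of $\varepsilon$.

The function $v_\varepsilon$ is a positive superposition of translates of a dilate of $f_{n-\gamma}$. Also $n-\beta>\gamma$. So (2.2) shows that $u_\varepsilon\in\mathcal K_\gamma$.

**Bounded energy.** We have $|u_\varepsilon|\le C$, so $F_k[u_\varepsilon](B_4)\le C$ by (F1). Outside $B_4$,
$$
|u_\varepsilon|F_k[u_\varepsilon]\le C|x|^{-(k+1)\beta-2k},
$$
which is integrable by (6.1). Hence $E(u_\varepsilon)\le C$.

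**Blow-up of the norm.** Let $0<s<2$. By (2.3) and scaling,
$$
-(-\Delta)^{s/2}u_\varepsilon(x)\ge c\int\eta(y)\,(t_\varepsilon^2+|z-y|^2)^{-(m-1+s)/2}\,dy .
$$
For $|x'|<1/4$ and $|z|<1/2$, restrict the integral to $|y-z|<t_\varepsilon$. This gives the lower bound $ct_\varepsilon^{1-s}$. Therefore, if $s\ge1+(\gamma-1)/p$,
$$
X_{s,p}(u_\varepsilon)^p\ge c\int_{|x'|<1/4}(\varepsilon^2+|x'|^2)^{-(s-1)p/2}\,dx'\longrightarrow\infty\qquad(\varepsilon\to0). \tag{6.3}
$$

### Necessity in Theorem 2

Replacing $u$ by $u(\lambda x)$ multiplies $X_{s,p}$ by $\lambda^{s-n/p}$ and $E$ by $\lambda^{2k-n}$. Applied to a fixed $u_\varepsilon$, this forces the equality in (1.4). The strict inequality in (1.4) is forced by (6.3). This completes part (b).

For part (a), take $\gamma=k$, $s=\alpha$ and $p=k+1$. Then $s=1+(\gamma-1)/p$, so (1.1) fails on $\mathcal K_k$. It therefore fails on $\mathcal K_\gamma\supset\mathcal K_k$ for every real $\gamma\in[2,k]$. ∎

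### Sharpness in Theorem 3

Take $\gamma=2$. Since $s>2-n/k+n/p$, we can choose $\beta$ in (6.1) with $\beta+s>n/p$.

By (6.2), $D^2u_\varepsilon$ is a bounded matrix plus a nonnegative multiple of $e_1\otimes e_1$. Since $F_k$ is affine in that direction, $F_k[u_\varepsilon]\le C(1+\Delta u_\varepsilon)$. Together with the decay outside $B_4$, this gives
$$
F_k[u_\varepsilon]\le C\chi_{B_4}\Delta u_\varepsilon+C(1+|x|)^{-k(\beta+2)} .
$$
We have $\int_{B_4}\Delta u_\varepsilon\le C$ by (4.2), and $k(2-s)<k(\beta+2)<n$. Hence
$$
I_{k(2-s)}F_k[u_\varepsilon]\le C\chi_{B_8}I_{2-s}(\Delta u_\varepsilon)+C(1+|x|)^{-k(\beta+s)} .
$$
The function $I_{2-s}(\Delta u_\varepsilon)=-(-\Delta)^{s/2}u_\varepsilon$ is locally bounded, so $Y_{s,p}(u_\varepsilon)<\infty$. By Hölder's inequality,
$$
Y_{s,p}(u_\varepsilon)^k\le C\big(X_{s,p}(u_\varepsilon)+1\big).
$$
If $X_{s,p}\le CY_{s,p}$ held on $\mathcal K_2$, then $X_{s,p}(u_\varepsilon)$ would be bounded, because $k\ge2$. This contradicts (6.3). ∎

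**Remark.** Theorem 2(a) covers functions that do not satisfy (1.2). Take the construction with $\gamma=k$ and increase $K$ by $1$. Fix $\varepsilon$ so small that $u_\varepsilon$ violates (1.1) with the constant of [FFV]. Now replace the exponent $n-k$ in $H$ by $n-\gamma'$. As $\gamma'\downarrow k$, the resulting functions converge to $u_\varepsilon$ in the norm
$$
\sup\,(1+|x|)^\beta|u|+\sup\,(1+|x|)^{\beta+2}|D^2u|.
$$
By (2.5) and (2.2), they eventually lie in $\mathcal K_{\gamma'}$. Their energies converge, and the left side of (1.1) is lower semicontinuous. So for $\gamma'$ close to $k$ they also violate (1.1) with that constant, and hence they violate (1.2).

## 7. Proof of Theorem 4

We need a trace inequality in the spirit of the Muckenhoupt–Wheeden theorem. Write $\ell_Q$ for the side length of a dyadic cube $Q$.

**Lemma 8.** *Let $p>k$. If a measure $\lambda$ satisfies $\lambda(Q)\le\ell_Q^{n-1}$ for all dyadic cubes, then for every measure $\mu$,*
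$$
\int(W_1\mu)^p\,d\lambda\le C\int(I_{k-k/p}\mu)^{p/k}\,dx .
$$

*Proof.* Assume the right side is finite. Put $d_Q=(\ell_Q^{k-n}\mu(3Q))^{1/k}$. Then $W_1\mu\le C\sum_Qd_Q\chi_Q$, and
$$
S:=\sum_Qd_Q^p\,\ell_Q^{n-1}=\int\sum_{Q\ni x}\big(\ell_Q^{k-k/p-n}\mu(3Q)\big)^{p/k}dx\le C\int(I_{k-k/p}\mu)^{p/k}dx .
$$
For $i\in\mathbb Z$, let $\mathcal F_i=\{Q:2^i\le d_Q<2^{i+1}\}$ and $N_i=\sum_{Q\in\mathcal F_i}\chi_Q$. Since $S<\infty$, each cube of $\mathcal F_i$ lies in a maximal cube of $\mathcal F_i$.

Fix such a maximal cube $P$ and an integer $j\ge0$. Consider the cubes $Q\in\mathcal F_i$ with $Q\subset P$ and $\ell_Q=2^{-j}\ell_P$. Each satisfies $\mu(3Q)\ge2^{ik}\ell_Q^{n-k}$, while
$$
\sum_Q\mu(3Q)\le3^n\mu(3P)\le3^n2^{(i+1)k}\ell_P^{n-k}.
$$
So there are at most $C2^{j(n-k)}$ of them, and their union has $\lambda$-measure at most $C2^{-j(k-1)}\ell_P^{n-1}$. Since $k\ge2$, summing over $j$ with Minkowski's inequality gives $\int_PN_i^{2p}\,d\lambda\le C\ell_P^{n-1}$. Thus
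$$
\sum_i2^{ip}\int N_i^{2p}\,d\lambda\le CS. \tag{7.1}
$$

Let $G=\sup_i2^iN_i^2$. Since $N_i$ is integer valued, $N_i(x)=0$ unless $2^i\le G(x)$. Also $2^iN_i\le2^{i/2}G^{1/2}$. Therefore
$$
W_1\mu\le C\sum_i2^iN_i\le CG^{1/2}\sum_{2^i\le G}2^{i/2}\le CG.
$$
As $G^p\le\sum_i2^{ip}N_i^{2p}$, the lemma follows from (7.1). ∎

*Proof of Theorem 4.* Let $\mu=F_k[u]$, $V=W_1\mu$ and $Y=Y_{1+1/p,p}(u)$. We may assume $Y<\infty$. We may also assume $\mu\ne0$, since otherwise $u=0$ by (F3). Then $V>0$. Lemma 8, applied to Lebesgue measure on unit cubes, shows that $V\in L^p_{\rm loc}$.

Let $u^\varepsilon$ be a standard mollification of $u$. By (F5) and (2.4), $|Du^\varepsilon|\le CV$. For a dyadic cube $Q$ and any $y\in Q$, integration by parts against a cutoff and (2.4) give
$$
\int_Q\Delta u^\varepsilon\le C\ell_Q^{n-1}\langle|Du^\varepsilon|\rangle_{B(y,2\sqrt n\,\ell_Q)}\le C\ell_Q^{n-1}V(y).
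$$
Taking the infimum over $y\in Q$, we see that $d\lambda=V^{-1}\Delta u^\varepsilon\,dx$ satisfies $\lambda(Q)\le C\ell_Q^{n-1}$.

Since $F_1[u^\varepsilon],F_2[u^\varepsilon]\ge0$, we have $|D^2u^\varepsilon|\le\Delta u^\varepsilon$. Put $\Psi(\xi)=|\xi|^{p-1}\xi$. By Lemma 8,
$$
\int\big|D[\Psi(Du^\varepsilon)]\big|\,dx\le C\int V^{p-1}\Delta u^\varepsilon\,dx=C\int V^p\,d\lambda\le CY^p .
$$
By dominated convergence, $\Psi(Du^\varepsilon)\to\Psi(Du)$ in $L^1_{\rm loc}$. Hence $\Psi(Du)$ has total variation at most $CY^p$.

The elementary inequality $|\xi-\xi'|^p\le C|\Psi(\xi)-\Psi(\xi')|$ now gives
$$
\int|Du(x+h)-Du(x)|^p\,dx\le C|h|\,Y^p .
$$
Finally, $p_*\ge k+1$ and $1+1/p_*=n/p_*-(n-2k)/(k+1)$. The last assertion therefore follows from (5.3). ∎

## References

[AH] D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[CNS] L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III, *Acta Math.* 155 (1985).

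[CZ] M. G. Crandall and J. Zhang, Another way to say harmonic, *Trans. Amer. Math. Soc.* 355 (2003).

[FFV] F. Ferrari, B. Franchi and I. E. Verbitsky, Hessian inequalities and the fractional Laplacian, *J. Reine Angew. Math.* 667 (2012).

[FV] F. Ferrari and I. E. Verbitsky, Radial fractional Laplace operators and Hessian inequalities, arXiv:1203.3149.

[He] R. He, Gradient estimates for Hessian equations with measure data, arXiv:2610.38846.

[La] D. A. Labutin, Potential estimates for a class of fully nonlinear elliptic equations, *Duke Math. J.* 111 (2002).

[Li] E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983).

[LMZ] H. Liu, S. Ma and S. Zang, Gradient potential estimates for $k$-Hessian equations, arXiv:2611.08184.

[Mi] G. Mingione, The Calderón–Zygmund theory for elliptic problems with measure data, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 6 (2007).

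[PV] N. C. Phuc and I. E. Verbitsky, Quasilinear and Hessian equations of Lane–Emden type, *Ann. of Math.* 168 (2008).

[Tr] N. S. Trudinger, Weak solutions of Hessian equations, *Comm. Partial Differential Equations* 22 (1997).

[TW] N. S. Trudinger and X.-J. Wang, Hessian measures II, *Ann. of Math.* 150 (1999).

[Ty] J. T. Tyson, Superposition of fundamental solutions of second order quasilinear equations, arXiv:1610.01225.

[V] I. E. Verbitsky, The Hessian Sobolev inequality and its extensions, arXiv:1505.05594.

[W] X.-J. Wang, A class of fully nonlinear elliptic equations and related functionals, *Indiana Univ. Math. J.* 43 (1994).
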